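\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\ind{ind}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\Res{Res}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bc}{\mathbb C}
\newcommand{\br}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cW}{\mathcal W}
\newcommand{\cQ}{\mathcal Q}
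\newcommand{\cA}{\mathcal A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}
\newcommand{\be}{\mathbf e}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[The regularized Bessel period functional]{The Regularized Bessel Period Functional on $\SO_{2n+1}$: The Full Unitary Dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qiu showed that a regularized integral of matrix coefficients detects the Bessel functionals on the local components of nontempered cuspidal representations of $\SO_5$. We prove this for every irreducible unitary representation of $\SO_{2n+1}\times\SO_2$, in every rank and over every local field of characteristic zero, and we compute the unramified value. In particular Qiu's local conjecture for $\SO_m\times\SO_{m-3}$ holds for $m\le5$. We show that it is false for every $m\ge7$, already for unramified representations of Arthur type.
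\end{abstract}
\maketitle

The refined Gan--Gross--Prasad conjecture \cite{II,Liu} expresses the square of a global Bessel period through local integrals of matrix coefficients. For tempered representations these integrals are nonzero exactly when a Bessel functional exists \cite{Wa1,BP1,Luo}. For nontempered representations they may diverge.

Qiu \cite{Qiu} regularized them by inserting a power of a height function. His main theorem concerns the cuspidal Saito--Kurokawa and Soudry representations of $\SO_5$. Its first part says that the regularized integral detects the Bessel functionals on their local components. The other two parts give a nonvanishing criterion and a formula for the global period. He conjectured that the first part holds for all irreducible unitary representations of $\SO_m\times\SO_{m-3}$.

Since then, Furusawa and Morimoto \cite{FM1,FM2} have proved period formulas for tempered representations. Gan, Gross and Prasad \cite{GGP2} have formulated branching laws for Arthur parameters, with local progress in \cite{CCW} and global progress in \cite{HK1,HK2}. Boisseau \cite{Bo} has treated general linear groups by residues of zeta integrals. These works do not concern the height regularization, and to our knowledge Qiu's conjecture has remained open even for $m=5$.\\

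Let $k$ be a local field of characteristic zero. Let $R=U\rtimes\SO(V_0)$ be a Bessel subgroup of $G=\SO(V)$ and let $\psi_U$ be its generic character (Section~\ref{s_bessel}). For irreducible unitary representations $\Pi$ of $G$ and $\Pi'$ of $\SO(V_0)$, put
\begin{gather*}
\cP(s;f_1,f_2,f_1',f_2')=\int_{\SO(V_0)}\Big[\int_U(\Pi(uh)f_1,f_2)\psi_U(u)\dd u\Big](\Pi'(h)f_1',f_2')\Delta(h)^s\dd h,\\
L(s,\Pi,\Pi')=\frac{L(s+\frac12,\Pi\times\Pi')}{L(s+1,\Pi,\ad)L(s+1,\Pi',\ad)},\qquad
\cP^\sharp=\frac{\cP(s;-)}{\Delta_VL(s,\Pi,\Pi')}\Big|_{s=0}.
\end{gather*}
Here $\Delta$ is Qiu's height function, and $\Delta_V$ is a product of abelian $L$-values, equal to $\prod_{i=1}^n\zeta_k(2i)$ when $\dim V=2n+1$. The $U$-integral is defined in Section~\ref{s_u} for every corank. For corank one, that is, for $\dim V_0=\dim V-3$, Conjecture~1 of \cite{Qiu} makes three assertions.
\begin{itemize}
\item[(i)] $\cP(s;-)$ converges for large $\re s$ and continues meromorphically to $\bc$.
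\item[(ii)] If $\ord_{s=0}L(s,\Pi,\Pi')\le0$, then $\cP^\sharp$ is finite and $R\times R$-equivariant.
\item[(iii)] $\Hom_R(\Pi\otimes(\psi_U\boxtimes\Pi'),\bc)\ne0$ if and only if $\ord_{s=0}L(s,\Pi,\Pi')\le0$ and $\cP^\sharp\ne0$.
\end{itemize}

When $\dim V_0=2$, the representation $\Pi'$ is a unitary character $\chi$ of the torus $T=\SO(V_0)$. We then write $\theta=\psi_U\boxtimes\chi$ and omit $f_1',f_2'$.

\begin{theoremA}
Let $\dim V=2n+1\ge5$ and $\dim V_0=2$, and let $\Pi$ be any irreducible unitary representation of $\SO(V)$. Then $\cP(s;f_1,f_2)$ converges for $\re s>0$ and continues meromorphically to $\bc$.
\begin{itemize}
\item[(1)] If $\Hom_R(\Pi\otimes\theta,\bc)=0$, then $\cP(s;f_1,f_2)$ vanishes at $s=0$ for all $f_1,f_2$.
\item[(2)] If $\Hom_R(\Pi\otimes\theta,\bc)$ contains $\ell\neq0$, then
\[
\min_{f_1,f_2}\ord_{s=0}\cP(s;f_1,f_2)=\ord_{s=0}L(s,\Pi,\chi)=
\begin{cases}-1,&\text{$T$ is split and $\Pi$ is not generic},\\ 0,&\text{otherwise},\end{cases}
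\]
and $\cP^\sharp$ is a nonzero multiple of $\ell\otimes\bar\ell$.
\item[(3)] In \textup{(2)}, suppose that the residual characteristic is odd and that all data are unramified. Then $\cP^\sharp(f,f)=2^\beta$ for a spherical unit vector $f$. Here $\beta\in\{0,1,2\}$ is the order of the pole of $L(s,\Pi\times\chi)$ at $s=\frac12$ if $T$ is nonsplit, and half of that order if $T$ is split.
\end{itemize}
In particular \textup{(i)}, \textup{(ii)} and \textup{(iii)} hold for $\SO_{2n+1}\times\SO_2$.
\end{theoremA}

Thus the first part of Qiu's theorem needs no hypothesis on the rank or on the origin of $\Pi$. The exponents $\beta_v$ in the third part of his theorem are, at unramified places, special cases of (3). We form $L(s,\Pi,\chi)$ with the Langlands parameter of $\Pi$, whereas for the members of his packets Qiu uses the Euler factor of the global $L$-function. The order of $\cP$ given by (1) and (2) is independent of this choice.

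The criterion does not extend to larger $V_0$.

\begin{theoremB}
Let $k$ be a $p$-adic field with $p$ odd, and let $m\ge7$. There are unramified unitary representations $\Pi,\Pi'$ of Arthur type of the split groups $\SO_m,\SO_{m-3}$ such that
\[
\Hom_R(\Pi\otimes(\psi_U\boxtimes\Pi'),\bc)=0,\qquad \ord_{s=0}L(s,\Pi,\Pi')=0,
\]
and $\cP(s;f,f,f',f')$ is finite and nonzero at $s=0$ for some $f,f'$. Hence both \textup{(ii)} and \textup{(iii)} fail.
\end{theoremB}

So Qiu's conjecture is true for $m\le5$ (for $m\le4$ see the end of Section~\ref{s_u}) and false for $m\ge7$. We do not decide the case $m=6$. Our results are local. Theorem~A shows that the square of a nonzero cuspidal Bessel period on $\SO_{2n+1}\times\SO_2$ is a nonzero multiple of $\prod_v2^{-\beta_v}\cP_v^\sharp$, but we do not evaluate that multiple.

The proof of Theorem~A has two parts. First, the $U$-integral is a positive semidefinite form on $\Pi$, and every Bessel functional vanishes on its radical. In the archimedean case this uses integration by parts on a flag variety and Skryabin's equivalence. Second, we deform the Langlands data of $\Pi$ to the tempered axis and follow the form along the deformation. For nonsplit $T$ it is governed by a local coefficient in the sense of Shahidi \cite{Sh3} and Friedberg--Goldberg \cite{FG}. For split $T$ it is a contour integral of two zeta integrals, and the pole of $\cP$ comes from a pinching of the contour.

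For $p$-adic groups we use the local Langlands correspondence \cite{Ar,Mo,MR,Is}, which the statement already requires, and Waldspurger's theorem on tempered Bessel models \cite{Wa2}.

\section{Preliminaries}

Representations are smooth. Over archimedean fields they are Casselman--Wallach representations and functionals are continuous. Parabolic induction is normalized. We fix a nontrivial unitary character $\psi$ of $k$. If $k$ is $p$-adic, $\varpi$ is a uniformizer and $q=|\varpi|^{-1}$.

\subsection{Bessel subgroups}\label{s_bessel}
Write $V=X\oplus kv_0\oplus V_0\oplus X^*$, where $X,X^*$ are isotropic with dual bases $e_1,\dots,e_r$ and $e_1^*,\dots,e_r^*$, and where $X\oplus X^*$, $kv_0$, $V_0$ are mutually orthogonal. Let $a(t)\in G$ act on $e_i$ by $t^{r+1-i}$, on $e_i^*$ by the inverse, and trivially on $kv_0\oplus V_0$. It grades the Lie algebra, $\fg=\bigoplus\fg_j$. Put
\[
\fu=\bigoplus_{j>0}\fg_j,\qquad\fp^+=\bigoplus_{j\ge0}\fg_j,\qquad\fp^-=\bigoplus_{j\le0}\fg_j,
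\]
and let $U,P^+,P^-$ be the corresponding groups. With $e_{r+1}=v_0$, set
\[
\xi(u)=\sum_{i=1}^r(ue_{i+1},e_i^*),\qquad\psi_U=\psi\circ\xi .
\]
There is $\be\in\fg_{-1}$ with $\xi(\exp A)=\langle\be,A\rangle$ for the trace form. It kills $V_0$, and up to nonzero scalars it maps
\begin{equation}\label{chain}
e_1\mapsto\dots\mapsto e_r\mapsto v_0\mapsto e_r^*\mapsto\dots\mapsto e_1^*\mapsto0 .
\end{equation}
So $\be$ is the lowering element of an $\mathfrak{sl}_2$-triple whose neutral element acts on $\fg_j$ by $2j$. For any reductive group $G$ we call $(G,a,\be)$ with this property an \emph{even triple}. The Whittaker data of general linear groups are even triples. If $V_0=0$, then $(U,\psi_U)$ is a Whittaker datum of $\SO(V)$.

The space of Bessel functionals on an irreducible representation has dimension at most one \cite{GGP1,JSZ}.

\subsection{The height function}
On a compact torus $\Delta=1$. On $T=k^\times$ one has $\Delta(h)=\min(|h|,|h|^{-1})$ if $k$ is $p$-adic, and $\Delta(h)=(|h|+|h|^{-1})^{-1}$ otherwise.

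\begin{lemma}\label{torus}
For a unitary character $\nu$ of $k^\times$, the integral $\int_{k^\times}\nu(h)\Delta(h)^s\dd h$ converges for $\re s>0$ and continues meromorphically. At $s=0$ it has a simple pole if $\nu=1$, and it vanishes otherwise.
\end{lemma}
\begin{proof}
It is zero unless $\nu=|\cdot|^{iy}$. In that case it is a positive multiple of $\zeta_k(s+iy)\zeta_k(s-iy)/\zeta_k(2s)$ if $k$ is $p$-adic, and of $\Gamma(\frac{s+iy}2)\Gamma(\frac{s-iy}2)/\Gamma(s)$ otherwise.
\end{proof}

\subsection{Deformation of the Langlands data}\label{s_def}
Let $\dim V=2n+1$. Write $\Pi$ as the Langlands quotient of $\Ind_Q^G\omega_1$, where
\[
\omega_z=\tau_1|\cdot|^{z\lambda_1}\boxtimes\dots\boxtimes\tau_l|\cdot|^{z\lambda_l}\boxtimes\sigma,\qquad\lambda_1>\dots>\lambda_l>0,\quad z\in\bc,
\]
with $\tau_i,\sigma$ tempered. Let $J(z):\Ind_Q^G\omega_z\to\Ind_{\bar Q}^G\omega_z$ be the standard intertwining operator. For flat sections $f$ of $\Ind_Q^G\omega_z$ and $f^\vee$ of $\Ind_{\bar Q}^G\omega_z^\vee$, put
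\begin{equation}\label{Fz}
F_z(g)=\langle g\cdot J(z)f,f^\vee\rangle .
\end{equation}
This is meromorphic in $z$ and holomorphic for $\re z>0$. For imaginary $z$ outside the poles it is a tempered matrix coefficient. As $f,f^\vee$ vary, $F_1$ runs through the functions $(\Pi(g)f_1,f_2)$.

Let $\phi_z^+=\bigoplus_i\phi_{\tau_i}|\cdot|^{z\lambda_i}$ and $\phi_z=\phi_z^+\oplus\phi_\sigma\oplus(\phi_z^+)^\vee$. Then $\phi=\phi_1$ is the parameter of $\Pi$. The representation $\Sym^2\phi_z$ is the sum of a tempered representation, of
\[
\fn_z=\bigoplus_{i<j}\phi_{\tau_i}\otimes\phi_{\tau_j}^\vee|\cdot|^{z(\lambda_i-\lambda_j)}\ \oplus\ \Sym^2\phi_z^+\ \oplus\ \phi_z^+\otimes\phi_\sigma,
\]
and of $\fn_z^\vee$. Let $\phi_\chi$ be the two-dimensional orthogonal parameter of $\chi$. Let $d$ be the order of the pole of $L(s,\Sym^2\phi)$ at $s=1$, and let $b$ be that of $L(s,\phi\otimes\phi_\chi)$ at $s=\frac12$. Then
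\begin{equation}\label{ordL}
\ord_{s=0}L(s,\Pi,\chi)=d-b .
\end{equation}
For a quasi-character $\nu$ of $k^\times$, let $p(\nu)$ be the order of the pole of $L(s,\phi\otimes\nu)$ at $s=\frac12$.

\begin{lemma}\label{hopf}
If $\nu$ is unitary, then $p(\nu)=p(\nu^{-1})$ and $d\ge2p(\nu)-1$.
\end{lemma}
\begin{proof}
As $\Pi$ is unitary, $\bar\phi\cong\phi^\vee\cong\phi$. This gives the first assertion.

The order of the pole of a factor $L(s,\rho)$ at $s=0$ is the dimension of the space of invariants in $\rho\otimes\mathcal O$, with $\mathcal O$ as follows. If $k$ is $p$-adic, then $\mathcal O=\bc$, and an invariant is a vector fixed by the Weil group and killed by the monodromy. If $k$ is archimedean, then $\mathcal O$ is the symmetric algebra of $\Ind_{W_\bc}^{W_\br}(x\mapsto x)$, restricted to $W_k$. This is checked on irreducible $\rho$ from the poles of $\Gamma_\br$ and $\Gamma_\bc$.

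The algebra $\Sym(\phi)\otimes\mathcal O$ is a domain. Its multiplication is therefore a bilinear map without zero divisors from the invariants of $\phi\nu|\cdot|^{1/2}\otimes\mathcal O$ and of $\phi\nu^{-1}|\cdot|^{1/2}\otimes\mathcal O$ to those of $(\Sym^2\phi)|\cdot|\otimes\mathcal O$. Suppose $p=p(\nu)\ge1$. We obtain $d$ bilinear forms without a common zero on $\mathbb P^{p-1}\times\mathbb P^{p-1}$, so $d\ge2p-1$. (This is Hopf's lemma.)
\end{proof}

\section{The $U$-integration}\label{s_u}

In this section $(G,a,\be)$ is any even triple. Call a function $F$ on $G$ \emph{moderate} in the following cases. If $k$ is $p$-adic, $F$ is bi-invariant under a compact open subgroup. If $k$ is archimedean, $F$ is smooth and there is one exponent $c$ such that all two-sided derivatives of $F$ are $O(\|g\|^c)$. Matrix coefficients are moderate.

\subsection{Definition}
Let $t$ run through $\varpi^{-j}$, $j\ge0$, or through the real numbers $t\ge1$. Put $F^t(g)=F(a(t)ga(t)^{-1})$ and $\delta(t)=|\det\Ad a(t)|_\fu|$. For $\varphi\in C_c^\infty(U)$ set $\varphi_t(u)=\varphi(a(t)^{-1}ua(t))$ and
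\[
\cI_t(F,\varphi)=\int_UF(u)\psi_U(u)\varphi_t(u)\dd u=\delta(t)\int_UF^t(u)\psi(t\xi(u))\varphi(u)\dd u .
\]

\begin{lemma}\label{parts}
Let $F$ be moderate and $\varphi(1)=0$.
\begin{itemize}
\item[(i)] If $k$ is $p$-adic, then $\cI_t(F,\varphi)=0$ once $|t|$ exceeds a bound depending only on $\varphi$ and on the subgroup that fixes $F$.
\item[(ii)] If $k$ is archimedean, then $\cI_t(F,\varphi)$ is a finite sum $\sum_jt^{-m_j}\cI_t(D_jF,\varphi_j)$. Here $m_j\ge1$, the $D_j$ are two-sided derivatives of order at most one, and these data do not depend on $F$ or $t$. If $\varphi$ vanishes near $1$, the $\varphi_j$ may be taken with support in that of $\varphi$.
\end{itemize}
\end{lemma}
\begin{proof}
Regard $U$ as an open subset of $G/P^-$. Each $A\in\fp^-$ defines a vector field $\partial_A$ on $U$. Explicitly, write $\Ad(u^{-1})A=A_+(u)+A_-(u)$ according to $\fg=\fu\oplus\fp^-$; then $\partial_A$ is the right derivative along $A_+(u)$. Since $\langle\be,\fp^-\rangle=0$,
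\[
\xi_A(u):=\partial_A\xi(u)=\langle\Ad(u)\be-\be,A\rangle .
\]
The centralizer of $\be$ lies in $\fp^-$. Hence $u\mapsto\Ad(u)\be-\be$ is an injective immersion of $U$ into $\fp^+$, the dual of $\fp^-$. In particular the $\xi_A$ have $1$ as their only common zero.

(i) By a partition we may assume that $\varphi$ is the characteristic function of a compact open set on which some $|\xi_A|$ is a nonzero constant. For small $y\in k$ write $\exp(yA)u=u_yp_y$ with $u_y\in U$ and $p_y\in P^-$. The map $u\mapsto u_y$ preserves $\varphi$ and the measure. It also preserves $F^t$, for $y$ in a neighborhood of $0$ independent of $t$, because $\Ad a(t)$ does not expand $\fp^-$. Moreover $\xi(u_y)=\xi(u)+y\xi_A(u)+O(y^2)$. Averaging over $|y|\le|t|^{-2/3}$ gives zero for large $|t|$.

(ii) Regard all groups as real Lie groups. Then $\partial_A\psi(t\xi)=it\xi_A'\psi(t\xi)$, where the real functions $\xi_A'$ are the coordinates of the above immersion. So $\varphi=\sum_A\xi_A'\varphi_A$, with $A$ running through a basis of $\fp^-$ and $\varphi_A\in C_c^\infty(U)$. If $\varphi$ vanishes near $1$, take $\varphi_A=\varphi\,\xi_A'/\sum_{A'}\xi_{A'}'^{\,2}$. Integration by parts along $\partial_A$ gains a factor $t^{-1}$. The function $\partial_AF^t$ is the left derivative of $F^t$ along $A$ minus its right derivative along $A_-(u)$. A derivative $D$ along $\fg_{-j}$ satisfies $D(F^t)=t^{-j}(DF)^t$, and here $j\ge0$. This proves (ii).
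\end{proof}

\begin{proposition}\label{stable}
For moderate $F$ there is a number $\cI(F)$ such that $\cI_t(F,\varphi)\to\varphi(1)\cI(F)$ as $|t|\to\infty$, uniformly for $\varphi$ in bounded subsets of $C_c^\infty(U)$. If $k$ is archimedean, there is $c'$ depending only on $c$ such that for every $N$
\begin{equation}\label{expansion}
\cI_t(F,\varphi)=\varphi(1)\cI(F)+\sum_jt^{-m_j}\cI(D_jF)+O(t^{c'-N}),
\end{equation}
where the sum is finite, $m_j\ge1$, and the $D_j$ have order at most $N$.
\end{proposition}
\begin{proof}
Fix $\eta\in C_c^\infty(U)$ equal to $1$ near the identity. If $t'/t$ is bounded, then $\cI_{t'}(F,\eta)-\cI_t(F,\eta)=\cI_t(F,\eta_{t'/t}-\eta)$, and $\eta_{t'/t}-\eta$ vanishes near $1$. In the $p$-adic case the proposition now follows from Lemma~\ref{parts}(i).

In the archimedean case we have the trivial bound $\cI_t(DF,\varphi)=O(t^{c'})$ for all $D$ and $\varphi$. If $\varphi$ vanishes near $1$, repeated use of Lemma~\ref{parts}(ii) improves this to $O(t^{-N})$ for all $N$. Summing over dyadic intervals, $\cI_t(F,\eta)$ tends to a limit $\cI(F)$, with error $O(t^{-N})$ for all $N$. For general $\varphi$, apply Lemma~\ref{parts}(ii) to $\varphi-\varphi(1)\eta$, and repeat with the resulting $\varphi_j$. After $N$ steps we obtain \eqref{expansion}. Each step involves finitely many seminorms of $\varphi$, which gives the uniformity.
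\end{proof}

The proof gives the following properties. In the $p$-adic case $\cI(F)$ is an integral over a compact set that depends only on the subgroup fixing $F$. In the archimedean case it is bounded by finitely many of the seminorms $\sup\|g\|^{-c}|DF(g)|$. Thus $\cI$ is the continuous extension of $\int_UF\psi_U$ from $C_c^\infty(G)$; note that smooth truncations of $F$ converge to $F$ in the seminorms of exponent $c+1$. In particular $\cI$ is equivariant for $U$ on both sides and invariant under conjugation by $\SO(V_0)$. It takes holomorphic families with locally uniform bounds, such as \eqref{Fz}, to holomorphic functions.

We define the $U$-integral by
\[
(f_1,f_2)_U=\cI\big(g\mapsto(\Pi(g)f_1,f_2)\big).
\]
For $p$-adic $k$ this is the stable integral of \cite{Wa1,LM,Liu}. In corank one, $\cI_t(F,\eta)$ is the value at $v_0$ of the Fourier transform of $F|_U$ convolved with an approximate identity. Qiu shows that this Fourier transform is smooth near $v_0$ and uses its value there, so the two definitions agree.

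\subsection{Positivity}

\begin{proposition}\label{positive}
Let $\Pi$ be an irreducible unitary representation of $G$. Then $(\,,)_U$ is positive semidefinite. If $(f,f)_U=0$, then $\ell(f)=0$ for every $\ell\in\Hom_U(\Pi\otimes\psi_U,\bc)$.
\end{proposition}
\begin{proof}
Take $\alpha\in C_c^\infty(U)$ of integral $1$, and put
\[
f_{[t]}=\delta(t)^{-1}\int_U\alpha_t(u)\psi_U(u)\Pi(u)f\dd u,\qquad \varphi(u)=\int_U\alpha(u'u)\overline{\alpha(u')}\dd u'.
\]
Then $\varphi(1)>0$, and with $F(g)=(\Pi(g)f,f)$ we have
\begin{equation}\label{average}
\ell(f_{[t]})=\ell(f),\qquad\delta(t)\|f_{[t]}\|^2=\cI_t(F,\varphi).
\end{equation}
This proves positivity. Now let $(f,f)_U=0$, so that $f$ is in the radical. If $k$ is $p$-adic, then $f_{[t]}=0$ for large $|t|$, and we are done.

Let $k$ be archimedean. We first replace $f$ by a vector many of whose derivatives are in the radical. Let $\mathcal U$ be the complexified enveloping algebra. Let $\cQ$ be its quotient by the left ideal generated by the elements $A-\mathrm d\psi_U(A)$, $A\in\fu$. Call a vector in a $\mathcal U$-module a Whittaker vector if these elements kill it. The Whittaker vectors of $\cQ$ form the finite $W$-algebra $\cW$, which acts on the Whittaker vectors of any module. By \cite{Sk} and \cite[Thm.~6.1]{GG}, $\cQ$ is a free right $\cW$-module with a basis $q_1=1,q_2,\dots$, and $\cQ\otimes_\cW-$ is an equivalence from $\cW$-modules to the modules on which the above elements act locally nilpotently.

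Fix $N$, and choose $l$ such that $q_1\cW+\dots+q_l\cW$ contains the image of the elements of $\mathcal U$ of order at most $N$. The $\mathcal U$-submodule of $\cQ^l$ generated by $(q_1,\dots,q_l)$ is $\cQ\otimes_\cW\mathfrak a$ for a submodule $\mathfrak a\subset\cW^l$. By freeness, $\mathfrak a$ contains the standard basis of $\cW^l$. So there is $E\in\mathcal U$ with $Eq_1=q_1$ and $Eq_i=0$ for $1<i\le l$. For every Whittaker vector $\ell'$ in the dual of $\Pi$ we get
\begin{equation}\label{projector}
E\ell'=\ell',\qquad ED\ell'\in\cW\ell'\quad\text{if $D\in\mathcal U$ has order at most $N$}.
\end{equation}

The functionals $(\,\cdot\,,f')_U$ are Whittaker vectors, and we claim that they form a $\cW$-stable space. Apply an element of $\cW$, acting on the right, to the distribution $\psi_U(u)\dd u$ on $G$. The result is supported on $U$ and is still right $\psi_U$-equivariant. In the coordinates $P^-\times U$ it is therefore a left derivative of $\psi_U(u)\dd u$. By continuity the same identity holds for $\cI$. A left derivative of a matrix coefficient only changes $f'$, so the claim follows.

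Let $f^\flat$ be the image of $f$ under the transpose of $E$. By \eqref{projector} and the claim, $\ell(f^\flat)=\ell(f)$, and all derivatives of $f^\flat$ of order at most $N$ are in the radical. By \eqref{expansion} and \eqref{average}, $\|f^\flat_{[t]}\|^2=O(t^{c'-N})$. The functional $\ell$ is bounded by a Sobolev norm $\|\cdot\|_j$. Since $\|\Ad u\|$ is at most a fixed power of $t$ on the support of $\alpha_t$, we have $\|f^\flat_{[t]}\|_{2j}=O(t^{c''})$ with $c''$ independent of $N$. Hence
\[
|\ell(f)|^2\ll\|f^\flat_{[t]}\|_j^2\ll\|f^\flat_{[t]}\|\,\|f^\flat_{[t]}\|_{2j}=O(t^{c''+(c'-N)/2}).
\]
Take $N$ large and let $t\to\infty$.
\end{proof}

If $\dim V_0\le1$, then $\cP(s;-)=(\,,)_U$, which is nonzero exactly when $\Pi$ is $\psi_U$-generic. The adjoint $L$-factor of a generic representation of $\SO_3$ or $\SO_4$ is finite at $1$. This gives (i)--(iii) for $m\le4$.

\section{The Nonsplit Torus}

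In this section $\dim V$ is odd and $V_0$ is anisotropic of dimension $2$ or $0$. The second case, in which $T=1$ and we put $\phi_\chi=0$, is the Whittaker case and is used in Section~\ref{s_split}. The integral $\cP$ does not depend on $s$. It is defined for every moderate function, so it pairs any admissible representation with its contragredient.

\subsection{Induced representations}
Put $Y_j=\langle e_1^*,\dots,e_j^*\rangle$ for $j\le r$. If $kv_0\oplus V_0$ contains an isotropic line $kx$, put also $Y_{r+1}=Y_r\oplus kx$. Since $V_0$ is anisotropic, $(x,v_0)\ne0$, and $T$ permutes these lines simply transitively. Every parabolic subgroup is conjugate to the stabilizer $Q$ of a subflag of $(Y_j)$.

Let $M=\prod\GL_{n_i}\times\SO(V')$ be a Levi subgroup of $Q$ containing $a(t)$, and let $N^+$ be the opposite unipotent radical. The group $R_M=R\cap Q$ lies in $M$. It is the product of maximal unipotent subgroups of the $\GL_{n_i}$, on which $\theta$ is generic, and of the Bessel subgroup of $\SO(V')$. The last factor is trivial if $\dim V'=1$. The set $QR$ is open, and $R=R_MS$ with unique factorization. Here $S=U\cap N^+$ if the flag omits $Y_{r+1}$, and $S=(U\cap N^+)T$ otherwise. Let $\cP_M$ be the pairing attached to $(M,R_M,\theta)$ by Section~\ref{s_u}.

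Let $\omega$ be an admissible representation of $M$. For $f\in\Ind_Q^G\omega$ with support in $QR$, put $\mathrm{pr}(f)=\int_Sf(y)\theta(y)\dd y$. Define $\mathrm{pr}(f^\vee)$ in the same way, with $\theta^{-1}$. The first part of the next lemma is a form of Rodier's heredity; compare \cite{FG}.

\begin{lemma}\label{heredity}
\textup{(i)} A Bessel functional on $\Ind_Q^G\omega$ is given on sections supported in $QR$ by $\ell_M\circ\mathrm{pr}$ for a unique $\ell_M\in\Hom_{R_M}(\omega\otimes\theta,\bc)$, and $\ell_M$ determines it.

\textup{(ii)} If $f$ and $f^\vee$ are supported in $QR$, then $\cP(f,f^\vee)=\cP_M(\mathrm{pr}(f),\mathrm{pr}(f^\vee))$.
\end{lemma}
\begin{proof}
(i) The existence of $\ell_M$ is Frobenius reciprocity. The group $R$ has finitely many orbits on the flag variety. We claim that if a conjugate $Q'$ of $Q$ is outside the open orbit, then $\psi_U$ is nontrivial on the intersection of $U$ with the unipotent radical of $Q'$.

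Suppose that it is trivial there. Taking orthogonal complements gives $\be\in\fp^++\mathrm{Lie}(Q')$. So an element of $\be+\fp^+$ preserves each member $Y$ of the flag of $Q'$. Let $\mathrm{gr}\,Y$ be the associated graded space for the filtration of $V$ that $P^+$ preserves. It is isotropic and $\be$-stable, and the flag is $U$-conjugate to its associated graded flag. By \eqref{chain}, $\mathrm{gr}\,Y$ contains no $e_i$. If it contains an isotropic line of $kv_0\oplus V_0$, then it contains $Y_r$, because $\be$ does not kill that line. Thus the graded flag is $T$-conjugate to the flag of $Q$, and the claim follows.

The intersection in the claim acts trivially on the fibre at $Q'$. In the archimedean case it also acts unipotently on the symmetric powers of the normal space to the orbit. By Bruhat's theory (in the form \cite[Thm.~3.15]{KV} for archimedean $k$), no equivariant distribution is supported outside the open orbit.

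(ii) Extend $\eta_t$ to a right $T$-invariant function on $R$. The pairing of two sections is an integral over $S$. Hence $\cP(f,f^\vee)$ is the limit of
\[
\int_S\int_S\int_{R_M}\langle\omega(g)f(y),f^\vee(y')\rangle\,\theta(y'^{-1}gy)\,\eta_t(y'^{-1}gy)\dd g\dd y\dd y'.
\]
Here $y,y'$ range over compact sets, and $a(t)^{-1}ya(t)$ tends to an element of $T$. So Proposition~\ref{stable}, for the group $M$, applies uniformly to the inner integral.
\end{proof}

Suppose now that $\omega_\lambda=\boxtimes_i\,\tau_i|\cdot|^{\lambda_i}\boxtimes\sigma$, with $\lambda_i\in\bc$, the $\tau_i$ irreducible, unitary and generic, and $\sigma$ irreducible and unitary. If $\sigma$ has no Bessel functional, then neither has $\Ind\omega_\lambda$, and $\cP$ vanishes on it.

Otherwise $\cP_M\ne0$ by Proposition~\ref{positive}, and $\cP_M$ does not depend on $\lambda$. By Lemma~\ref{heredity}, the Bessel functionals on $\Ind\omega_\lambda$ form a line for every $\lambda$. Take $f^\vee$ supported in $QR$, with a suitable restriction to $S$ independent of $\lambda$. Then $\cB_\lambda=\cP(\,\cdot\,,f^\vee)$ is holomorphic in $\lambda$ and spans that line for every $\lambda$. We call a family with these two properties \emph{basic}. It is unique up to a nowhere vanishing holomorphic function. We have
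\begin{equation}\label{rankone}
\cP=\cB_\lambda\otimes\cB_\lambda^\vee,
\end{equation}
where $\cB_\lambda^\vee$ is a basic family for the contragredient and $\theta^{-1}$.

\subsection{The local coefficient}
Return to Section~\ref{s_def}, and suppose that $\sigma$ has a Bessel functional. Let $\cB_z$ and $\bar\cB_z$ be basic families on $\Ind_Q^G\omega_z$ and $\Ind_{\bar Q}^G\omega_z$. Define $\kappa(z)$ by $\bar\cB_z\circ J(z)=\kappa(z)\cB_z$. By \eqref{rankone},
\begin{equation}\label{PFz}
\cP(F_z)=\kappa(z)\,\cB_z(f)\,\bar\cB_z^\vee(f^\vee).
\end{equation}
We need only the divisor of $\kappa$, and we write $\doteq$ for equality of divisors. For $n=2$ and $p$-adic $k$, such coefficients are computed in \cite{HY}.

\begin{proposition}\label{coefficient}
We have $\kappa(z)\doteq\gamma(\frac12,\phi_z^+\otimes\phi_\chi)/\gamma(0,\fn_z)$. Consequently $\ord_{z=1}\kappa=d-b$.
\end{proposition}
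\begin{proof}
The second assertion follows from the first, since $\gamma(s,\rho)\doteq L(1-s,\rho^\vee)/L(s,\rho)$ and tempered $L$-factors have no poles in the right half-plane. For $V_0=0$ the first assertion is Shahidi's formula for the local coefficient \cite{Sh2,Sh3}, together with the agreement of his factors with those of the parameters \cite{Sh1,JS,He}. Let $\dim V_0=2$, so that $k\neq\bc$.

\emph{Reduction to rank one.} Embed $\omega_z$ in the representation induced from an irreducible representation $\omega_z'$ of a smaller Levi subgroup. We take $\omega_z'$ supercuspidal if $k$ is $p$-adic, and the Levi subgroup minimal if $k=\br$. The pairing $\cP$ depends only on matrix coefficients, and it is nonzero on $\Ind\omega_z$ for every $z$. Hence $\Ind\omega_z'$ has a basic family, and its restriction to $\Ind\omega_z$ is basic. The same holds for $\bar Q$.

The operator $J(z)$ is the restriction of a product of rank-one operators, one for each reduced root in the unipotent radical of $Q$. The parameter of each is a nonconstant affine function of $z$. So $\kappa$ is the product of their coefficients. The map $\ell\mapsto\ell_M$ of Lemma~\ref{heredity}(i) is functorial and takes basic families to nowhere vanishing holomorphic families. Each coefficient may therefore be computed in the Levi subgroup generated by the root.

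The asserted quotient of $\gamma$-factors has the same factorization. Indeed $\gamma$-factors do not change when a parameter is replaced by that of the inducing data. For $\sigma$ this follows from the description of the cuspidal support \cite{Mo,MR,Xu} if $k$ is $p$-adic, and from \cite[Thm.~4]{LR} if $k=\br$.

For a root inside a general linear group the formula is Shahidi's \cite{Sh1,Sh2}. It remains to treat $\rho|\cdot|^\lambda\rtimes\sigma_0$, where $\sigma_0$ has a Bessel functional, and to prove that
\begin{equation}\label{base}
\kappa(\lambda)\doteq\frac{\gamma(\frac12+\lambda,\rho\otimes\phi_\chi)}{\gamma(\lambda,\rho\otimes\phi_{\sigma_0})\,\gamma(2\lambda,\Sym^2\rho)} .
\end{equation}

\emph{The real case.} Twisting by the spinor norm, we may take $\rho=1$. Let $\chi$ have weight $\pm j$, $j\ge0$, so that $L(s,\phi_\chi)=\Gamma_\bc(s+j)$. If the group is $\SO(2,1)$, then $\kappa$ is the eigenvalue of the intertwining operator on a $T$-type. This is classically
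\[
\kappa(\lambda)\doteq\frac{\Gamma(\lambda)\Gamma(\lambda+\frac12)}{\Gamma(\lambda+\frac12+j)\Gamma(\lambda+\frac12-j)}\doteq\frac{\Gamma(\frac12-\lambda+j)}{\Gamma(\frac12+\lambda+j)}\cdot\frac{\Gamma(\lambda)}{\Gamma(\frac12-\lambda)},
\]
which is \eqref{base}.

Otherwise the group is $\SO(4,1)$, and $\sigma_0$ is the representation of $\SO(3)$ of highest weight $l\ge j$, with $L(s,\phi_{\sigma_0})=\Gamma_\bc(s+l+\frac12)$. The restriction of a section to $U=\br^3$ is a symbol, so its Fourier transform is smooth away from $0$. The relevant weight component of that transform at $v_0$ is a basic family. The intertwining operator is convolution with $|x|^{2\lambda-3}\sigma_0(r_x)$, where $r_x$ is the rotation through $\pi$ about $x$. If $\pm y$ is the cosine of the angle between $x$ and $v_0$, the diagonal entry of $\sigma_0(r_x)$ of weight $\pm j$ is $(-1)^jy^{2j}P_{l-j}^{(0,2j)}(2y^2-1)$, with $P$ the Jacobi polynomial. For $0<\re\lambda<\frac12$, integrate first over the planes orthogonal to $v_0$. This gives
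\[
\kappa(\lambda)\doteq\gamma(2\lambda,1)^{-1}\int_0^1y^{2j-2\lambda}P_{l-j}^{(0,2j)}(2y^2-1)\dd y\doteq\gamma(2\lambda,1)^{-1}\frac{\prod_{i=j}^{l-1}(\lambda+i+\frac12)}{\prod_{i=j}^{l}(i+\frac12-\lambda)} .
\]
For the last step, the integral is a nonzero rational function that vanishes at infinity and has at most the displayed poles. It has the displayed zeros by the orthogonality of Jacobi polynomials. The result is again \eqref{base}.

\emph{The $p$-adic case.} Here $\rho$ and $\sigma_0$ are unitary and supercuspidal. Twisting $\rho$, it suffices to compare divisors on the real axis. If $\rho$ is not self-dual, the operator is invertible for real $\lambda$. The right side of \eqref{base} then has no real zero or pole either, since all constituents of $\phi_\chi$ and $\phi_{\sigma_0}$ are self-dual.

Let $\rho$ be self-dual, with reducibility point $\lambda_\rho\ge0$. By Harish-Chandra's theory \cite{Si}, the operator is holomorphic for real $\lambda\ne0$, and $\kappa(\lambda)\kappa(-\lambda)\doteq(\lambda^2-\lambda_\rho^2)/\lambda^2$. So $\kappa\doteq1$ if $\lambda_\rho=0$. If $\lambda_\rho>0$, the images of the operator at $\lambda_\rho$ and at $-\lambda_\rho$ are the Langlands quotient and a discrete series representation $\pi_\rho$. As $T$ is compact, taking $(R,\theta^{-1})$-coinvariants is exact, so exactly one of the two has a Bessel functional. Thus $\kappa\doteq(\lambda-\lambda_\rho)/\lambda$ if $\pi_\rho$ has one, and $\kappa\doteq(\lambda+\lambda_\rho)/\lambda$ if not.

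To decide between these we use two results. Write $\rho[i]$ for the product of $\rho$ with the $i$-dimensional representation of the Deligne $\mathrm{SL}_2$.
\begin{itemize}
\item[(a)] (Waldspurger \cite{Wa2}.) A discrete series representation has a Bessel functional if and only if its character of the component group takes the value $\epsilon(\frac12,\phi'\otimes\phi_\chi)\det\phi_\chi(-1)^{\dim\phi'/2}$ on each constituent $\phi'$ of its parameter.
\item[(b)] (M{\oe}glin \cite{Mo,MR}; see also \cite{Xu}.) Let $\mathcal J=\{i:\rho[i]\subset\phi_{\sigma_0}\}$. If $i\in\mathcal J$ and $i>2$, then $i-2\in\mathcal J$, and the character of $\sigma_0$ has opposite values on $\rho[i]$ and $\rho[i-2]$. Its value on $\rho[2]$ is $-1$. One has $\lambda_\rho=(i_0+1)/2$ with $i_0=\max\mathcal J$; if $\mathcal J$ is empty, $i_0$ is $0$ for orthogonal $\rho$ and $-1$ for symplectic $\rho$. The parameter of $\pi_\rho$ arises by replacing $\rho[i_0]$ with $\rho[i_0+2]$. The character keeps its values, and is $1$ on the new summand if $i_0=0$.
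\end{itemize}
One has $\epsilon(\frac12,\rho[i]\otimes\phi_\chi)=\epsilon(\frac12,\rho\otimes\phi_\chi)^i(\pm1)^{i-1}$, with the minus sign exactly when $\rho\subset\phi_\chi$. Also $\epsilon(\frac12,\rho\otimes\phi_\chi)^2=\det\phi_\chi(-1)^{\dim\rho}$. So the sign in (a) is the same on $\rho[i]$ and $\rho[i+2]$ for $i\ge1$, and on $\rho[2]$ it is $-1$ exactly when $\rho\subset\phi_\chi$. Since $\sigma_0$ has a Bessel functional, only the following cases occur.
\[
\begin{array}{l|c|c|c|c}
\rho&\mathcal J&\lambda_\rho&\text{functional on }\pi_\rho&\kappa\\\hline
\text{symplectic}&\emptyset&0&&1\\
\text{symplectic}&\{1\}&1&\text{yes}&(\lambda-1)/\lambda\\
\text{orthogonal},\ \rho\not\subset\phi_\chi&\emptyset&1/2&\text{yes}&(\lambda-\frac12)/\lambda\\
\rho\subset\phi_\chi&\emptyset&1/2&\text{no}&(\lambda+\frac12)/\lambda\\
\rho\subset\phi_\chi&\{2\}&3/2&\text{yes}&(\lambda-\frac32)/\lambda
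\end{array}
\]
On the right side of \eqref{base}, each $i\in\mathcal J$ contributes $(\lambda-\frac{i+1}2)/(\lambda+\frac{i-1}2)$. The symmetric square contributes $(\lambda-\frac12)/\lambda$ if $\rho$ is orthogonal, and the numerator contributes $(\lambda+\frac12)/(\lambda-\frac12)$ if $\rho\subset\phi_\chi$. In each row the product is the last entry.
\end{proof}

\subsection{The conclusion}

\begin{theorem}\label{nonsplit}
Let $T$ be compact. The following are equivalent.
\begin{itemize}
\item[(i)] $\Hom_R(\Pi\otimes\theta,\bc)\ne0$.
\item[(ii)] $\cP$ is nonzero on $\Pi$.
\item[(iii)] $\sigma$ has a Bessel functional and $d=b$.
\end{itemize}
\end{theorem}
\begin{proof}
The form $\cP$ is equivariant on both sides, so (ii) implies (i). Conversely, a nonzero Bessel functional is nonzero on some $f$ with $\Pi(h)f=\chi(h)^{-1}f$ for $h\in T$. Then $\cP(f,f)=\mathrm{Vol}(T)(f,f)_U>0$ by Proposition~\ref{positive}. If $\sigma$ has no Bessel functional, then $\cP(F_1)=0$. Otherwise \eqref{PFz} shows that (ii) is equivalent to $\kappa(1)\ne0$, that is, to $d=b$.
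\end{proof}

With \eqref{ordL}, this proves (1) and (2) of Theorem~A for nonsplit $T$. For $V_0=0$ it recovers the fact that $\Pi$ is generic if and only if $\sigma$ is generic and $d=0$.

\section{The Split Torus}\label{s_split}

Now $V_0$ is a hyperbolic plane and $r=n-1$. Choose an isotropic $e_0\in V_0$, and identify $T$ with $k^\times$ by its action on $e_0$. Let $(N,\psi_N)$ be the Whittaker datum attached to $e_0,e_1,\dots,e_r,v_0$. Let $\varepsilon_0,\dots,\varepsilon_r$ be the weights of $e_0,\dots,e_r$, and put $\varepsilon_{r+1}=0$. Let $\cX_j$ ($1\le j\le r$) be the root group of $\varepsilon_j-\varepsilon_0$, and let $\cY_j$ ($0\le j\le r$) be that of $\varepsilon_0-\varepsilon_{j+1}$. Put $\cX=\cX_1\cdots\cX_r$.

\subsection{Passage to Whittaker functions}
For moderate $F$, let $F_N(g',g)$ be the integral of $u\mapsto F(g'^{-1}ug)$ against $\psi_N$ over $N$, in the sense of Section~\ref{s_u}. The next lemma uses the standard exchange of roots. It is an instance of unfolding in the sense of \cite{SV}.

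\begin{lemma}\label{unfold}
For a tempered matrix coefficient $F$ and suitable Haar measures,
\[
\cI(F)=\int_T\int_\cX\int_\cX F_N(hx',hx)\,|h|^{2-2n}\dd x\dd x'\dd h,
\]
and the integral converges absolutely.
\end{lemma}
\begin{proof}
We use the estimate of \cite[\S\S2.4, 2.14]{BP2}. Let $F$ be in the weak Harish-Chandra Schwartz space, and let $g,g'$ have Iwasawa torus components $y,y'$. Then $F_N(g',g)$ is bounded by $\delta_B^{1/2}(yy')$, times a power of the logarithm of the norm, times any negative power of $\prod_\alpha(1+|\alpha(y)|)(1+|\alpha(y')|)$, where $\alpha$ runs through the simple roots. The constant is a continuous seminorm of $F$.

For $g=hx$ we have $|y_1\cdots y_r|=\|(1,x)\|$ and $|y_0|=|h|\,\|(1,x)\|^{-1}$, and $y_1,\dots,y_r$ do not depend on $h$. Moreover $y_1\cdots y_r$ is a monomial in the simple roots with nonnegative exponents. So each of the two variables contributes, for all $c,\epsilon>0$, a factor
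\begin{equation}\label{gauge}
O\big(|h|^{n-1/2-\epsilon}(1+|h|)^{-c}\|(1,x)\|^{-c}\big).
\end{equation}
Both sides of the identity are therefore continuous in $F$, and we may assume $F\in C_c^\infty(G)$.

Let $D_j$ be the maximal unipotent subgroup for the ordering $e_1,\dots,e_j,e_0,e_{j+1},\dots,e_r$. Let $N_j\subset D_j$ be obtained by omitting the simple root group $\cY_j$. Then $D_0=N$ and $N_r=U$, and the formula for $\psi_U$ defines a character of each $N_j$. Define $F_{N_j}$ like $F_N$. Fourier inversion on $\cY_0$ gives
\[
\int_TF_N(hg',hg)|h|^{2-2n}\dd h=F_{N_0}(g',g).
\]
For $j\ge1$, the group $N_{j-1}$ is obtained from $D_j$ by omitting $\cX_j$. On the commutator of $x\in\cX_j$ and $y\in\cY_j$ the character is $\psi(\pm xy)$. After integrating over $N_{j-1}\cap N_j$, we thus have $F_{N_{j-1}}(x'g',xg)=\int_k\Phi(x-x',y)\psi(\pm x'y)\dd y$, where $\Phi\in C_c^\infty(k^2)$ and $\int\Phi(x,0)\dd x=F_{N_j}(g',g)$. By Fourier inversion,
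\[
\int_{\cX_j}\int_{\cX_j}F_{N_{j-1}}(x'g',xg)\dd x\dd x'=F_{N_j}(g',g).
\]
Apply this for $j=1,\dots,r$.
\end{proof}

Put $B_z(h)=\cI(F_z(\,\cdot\,h))$ for $h\in T$, so that $B_1(h)=(\Pi(h)f_1,f_2)_U$. If $\sigma$ is not generic, then $(F_z)_N=0$. By Lemma~\ref{unfold}, $B_z$ then vanishes for imaginary $z$, and so for all $z$.

Suppose that $\sigma$ is generic. The case $V_0=0$ of \eqref{PFz} and of Proposition~\ref{coefficient} gives
\[
(F_z)_N(g',g)=\kappa(z)W_z(g)W_z^\vee(g'),\qquad\ord_{z=1}\kappa=d .
\]
Here $W_z,W_z^\vee$ are the Whittaker functions of $f,f^\vee$ with respect to basic families. For a quasi-character $\nu$ of $T$, with $|\nu|=|\cdot|^{\re\nu}$, put
\[
Z(W,\nu)=\int_T\int_\cX W(hx)|h|^{1-n}\nu(h)\dd x\dd h .
\]
This is the zeta integral for $\SO_{2n+1}\times\GL_1$. By \eqref{gauge} it converges for $\re\nu>-\frac12$ when $W$ is tempered. Right translation of $W$ by $h\in T$ multiplies it by $\nu(h)^{-1}$. So Lemma~\ref{unfold} and Mellin inversion give, for imaginary $z$,
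\begin{equation}\label{mellin}
B_z(h)=\kappa(z)\int_{\re\nu=0}Z(W_z,\nu)Z(W_z^\vee,\nu^{-1})\nu(h)^{-1}\dd\nu .
\end{equation}

\subsection{Zeta integrals}
We use the local functional equation of \cite{So1,So2}, with the $\gamma$-factor identified as in \cite{Ka,JS}. For a Whittaker function $W$ of a tempered representation with parameter $\phi'$, it reads
\[
Z(\widetilde W,\nu^{-1})=\gamma(\tfrac12,\phi'\otimes\nu)Z(W,\nu).
\]
Here $\widetilde W$ is a fixed multiple of the right translate of $W$ by a fixed element of $G$.

\begin{lemma}\label{zeta}
\textup{(i)} The quotient $Z(W_z,\nu)/L(\frac12,\phi_z\otimes\nu)$ extends holomorphically to all $(z,\nu)$. The function $Z(W_z,\nu)$ decreases rapidly as $\nu\to\infty$ with $\re\nu$ bounded, locally uniformly in $z$.

\textup{(ii)} For each $\chi$ there is $f$ such that $Z(W_1,\nu)$ is entire and nonzero at $\nu=\chi$.

The same statements hold for $W_z^\vee$.
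\end{lemma}
\begin{proof}
(i) Let $z$ range over a disc centered at $0$, and write $\nu=\nu_0|\cdot|^w$ with $\nu_0$ unitary. The $W_z$ have uniform moderate growth, so the integrals converge for $\re w\ge c$, for some $c>0$. Let $Z^*(z,w)$ be the quotient in this half-plane, and define it for $\re w\le-c$ by the functional equation. For imaginary $z$ the two half-planes of convergence overlap. So $Z^*(z,\cdot)$ is then entire, of at most exponential growth in vertical strips. The function
\[
\frac1{2\pi i}\Big(\int_{\re w'=c+1}-\int_{\re w'=-c-1}\Big)Z^*(z,w')\,e^{(w'-w)^2}\frac{\dd w'}{w'-w}
\]
is holomorphic in $(z,w)$ for $|\re w|<c+1$. On $c<|\re w|<c+1$ it equals $Z^*$ for imaginary $z$, hence for all $z$. This gives the extension, with at most exponential growth in vertical strips.

If $k$ is $p$-adic, only finitely many components of the character group contribute. If $k$ is archimedean, $Z(W_z,\nu)$ decreases rapidly on lines far to the right, being the Mellin transform of a function with integrable derivatives. It does so on lines far to the left by the functional equation and Stirling's formula. A vertical strip contains finitely many poles. After removing them with a polynomial, apply the Phragm\'en--Lindel\"of principle.

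(ii) Work in the space of the functions $W_1$, which is nonzero and stable under right translation. Start with $W$ such that $W(1)\ne0$. Convolution with a Schwartz function on $\cY_0$ multiplies $W|_T$ by any prescribed element of $C_c^\infty(T)$. So it suffices to show that every $W|_T$ has the form $h\mapsto\int_\cX W'(hx)\dd x$.

For $g\in T\cX_1\cdots\cX_{j-1}$, $x\in\cX_j$ and $y\in\cY_j$, we have $W(gxy)=\psi(\pm xy)W(gx)$. By the Dixmier--Malliavin theorem, $W$ is a finite sum of functions $\int_{\cX_j}\alpha(x)W''(\,\cdot\,x)\dd x$ with $\alpha\in C_c^\infty(\cX_j)$. Convolve each $W''$ along $\cY_j$ with the Fourier transform of $\alpha$, and add. The resulting $W'$ satisfies $\int_{\cX_j}W'(gx)\dd x=W(g)$ for these $g$. Apply this for $j=1,\dots,r$.
\end{proof}

\subsection{The action of the torus}

\begin{proposition}\label{spectrum}
\textup{(i)} If $\Pi$ is generic, then $p(\nu)=0$ for all unitary $\nu$, and \eqref{mellin} holds at $z=1$.

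\textup{(ii)} If $\Pi$ is not generic, there are a finite set $\Sigma$ of unitary characters and continuous sesquilinear forms $b_\nu$ such that
\[
(\Pi(h)f_1,f_2)_U=\sum_{\nu\in\Sigma}\nu(h)^{-1}b_\nu(f_1,f_2).
\]
If $b_\nu\ne0$, then $d=2p(\nu)-1$.
\end{proposition}
\begin{proof}
We may assume that $\sigma$ is generic, since otherwise $B_1=0$. Let $\cA_z$ be the set of poles of $\nu\mapsto L(\frac12,\phi_z\otimes\nu)$. Its members have the form $\nu_0|\cdot|^{cz}$, with $\re\nu_0\le-\frac12$ and $c\in\{0,\pm\lambda_i\}$. For $z$ in a compact set, only finitely many of them enter a given right half-plane. By Lemma~\ref{zeta}, the integrand in \eqref{mellin} has its poles in $\cA_z\cup\cA_z^{-1}$. These two sets are disjoint outside a discrete set of $z$, which misses the imaginary axis.

For $z$ outside that set, integrate over a line $\re\nu=\epsilon$ free of poles. Add the residues at the points of $\cA_z$ to its right, and subtract the residues at the points of $\cA_z^{-1}$ to its left. The result does not depend on $\epsilon$, so it is holomorphic in $z$. It continues the integral in \eqref{mellin}, and its product with $\kappa(z)$ is $B_z(h)$.

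Fix $\epsilon$, let $z$ be near $1$, and group the residues according to their limit $\nu$ at $z=1$. Put $p=p(\nu)$ and $p'=p(\nu^{-1})$. In the coordinate $\nu|\cdot|^w$, the integrand is $\nu(h)^{-1}|h|^{-w}$ times a holomorphic function of $(z,w)$, divided by
\[
\prod_{i=1}^p\big(w-c_i(z-1)\big)\prod_{j=1}^{p'}\big(w-c_j'(z-1)\big),\qquad c_i\ne c_j'.
\]
The group consists of the residues at the zeros of one of the two products. If $pp'=0$, it is an integral over a fixed circle, hence holomorphic at $z=1$. In general the substitution $w=(z-1)w'$ shows that it is $O(|z-1|^{1-p-p'})$. Its Laurent coefficients at $z=1$ are products of $\nu(h)^{-1}$ with polynomials in $\log|h|$. Taking constant terms, we obtain
\begin{equation}\label{Bone}
B_1(h)=\kappa(1)\int_{\re\nu=\epsilon}Z(W_1,\nu)Z(W_1^\vee,\nu^{-1})\nu(h)^{-1}\dd\nu+\sum_\nu\nu(h)^{-1}q_\nu(\log|h|),
\end{equation}
with polynomials $q_\nu$ and a finite set of $\nu$ independent of the vectors. On the other hand, $B_1$ is bounded, because $(\,,)_U$ is positive semidefinite and $T$-invariant.

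(i) Here $d=0$, so $p(\nu)=0$ for unitary $\nu$ by Lemma~\ref{hopf}. We may take $\epsilon=0$. Then the integral in \eqref{Bone} is bounded, and all $\nu$ in the sum are nonunitary. The sum is bounded, so it vanishes.

(ii) Here $d>0$, so $\kappa(1)=0$. By boundedness, only unitary $\nu$ and constant $q_\nu$ occur. These constants are linear combinations of finitely many values of $B_1$, so they are continuous sesquilinear forms. Since $\kappa$ vanishes to order $d$, the group at $\nu$ contributes only if $pp'\ne0$ and $d\le p+p'-1$. Lemma~\ref{hopf} gives $p'=p$ and the opposite inequality.
\end{proof}

\subsection{The conclusion}

\begin{theorem}\label{split}
If $T$ is split, then $\cP(s;-)$ converges for $\re s>0$ and continues meromorphically, and \textup{(1)} and \textup{(2)} of Theorem~A hold.
\end{theorem}
\begin{proof}
Convergence follows from the boundedness of $B_1$. By \eqref{ordL} and Lemma~\ref{hopf}, the order of $L(s,\Pi,\chi)$ at $s=0$ is $d-2p(\chi)$.

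Let $\Pi$ be generic. This order is then $0$. Moving the line of integration in \eqref{mellin} gives asymptotic expansions of $B_1(h)$ as $|h|\to0$ and $|h|\to\infty$, in decaying quasi-characters times powers of $\log|h|$. The function $\Delta(h)^s$ has an expansion in powers of $\min(|h|,|h|^{-1})$. Hence $\cP(s;-)$ continues meromorphically, and it converges absolutely near $s=0$. So $\cP(0;-)$ is equivariant. It equals $\kappa(1)Z(W_1,\chi)Z(W_1^\vee,\chi^{-1})$, which is nonzero for suitable vectors by Lemma~\ref{zeta}(ii). Thus we are in case (2), and its assertions hold.

Let $\Pi$ be nongeneric. By Proposition~\ref{spectrum},
\[
\cP(s;f_1,f_2)=\sum_{\nu\in\Sigma}b_\nu(f_1,f_2)\int_T\chi\nu^{-1}(h)\Delta(h)^s\dd h,
\]
which is meromorphic by Lemma~\ref{torus}. By the independence of characters, $b_\nu$ is equivariant on both sides for $\psi_U\boxtimes\nu$.

If $b_\chi\ne0$, then $\Pi$ has a Bessel functional, and $\cP$ has a simple pole whose residue is a nonzero multiple of $b_\chi$. Also $d-2p(\chi)=-1$. This is (2).

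If $b_\chi=0$, then $\cP$ vanishes at $s=0$, and we must show that there is no Bessel functional. Choose $\alpha\in C_c^\infty(T)$ with $\int\alpha\chi^{-1}=1$ and $\int\alpha\nu^{-1}=0$ for $\nu\in\Sigma\setminus\{\chi\}$. For every $f$, the vector $\Pi(\alpha)f$ is in the radical of $(\,,)_U$. By Proposition~\ref{positive}, any Bessel functional satisfies $\ell(f)=\ell(\Pi(\alpha)f)=0$.
\end{proof}

\section{Unramified Representations}

Let $k$ be $p$-adic with $p$ odd. Suppose that the decomposition of $V$ comes from a decomposition of a self-dual lattice, that $\psi,\Pi,\chi$ are unramified, and that the integral points of $U$ and $T$ have volume $1$.

\begin{theorem}
If $\Hom_R(\Pi\otimes\theta,\bc)\ne0$ and $f$ is a spherical unit vector, then $\cP^\sharp(f,f)=2^\beta$. Here $\beta=b$ if $T$ is nonsplit and $\beta=b/2$ if $T$ is split. In both cases $\beta\le2$.
\end{theorem}
\begin{proof}
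Let $\Pi_z$ be the spherical representation with parameter $\phi_z$. We now take for $F_z$ its spherical function, which is entire in $z$. For imaginary $z$ and unitary unramified $\nu$, Liu's formula \cite[Thm.~2.2]{Liu} says that
\begin{equation}\label{liu}
\int_T\cI(F_z(\,\cdot\,h))\nu(h)\dd h=\Delta_VL(0,\Pi_z,\nu).
\end{equation}
Put $x=(1-z)/2$. A pole of $L(s+\frac12,\phi\otimes\phi_\chi)$ at $s=0$ comes from a character of exponent $-\frac12$. So its factor $\zeta_k(s)$ becomes $\zeta_k(x)$ in $L(0,\Pi_z,\chi)$. A pole of $L(s+1,\Sym^2\phi)$ comes from exponent $-1$, and its factor becomes $\zeta_k(2x)$.

Let $T$ be nonsplit. Then \eqref{liu} holds for all $z$, and $d=b$. Letting $z\to1$ gives $\cP^\sharp(f,f)=2^b$. Here $\phi_\chi$ is a sum of two distinct quadratic characters. If they contribute $b_1$ and $b_2$ poles, then $b_1+b_2=d\ge\sum_ib_i(b_i+1)/2$. So $b_i\le1$.

Let $T$ be split. Mellin inversion of \eqref{liu} gives a formula of the shape \eqref{mellin}, and we continue it as in Proposition~\ref{spectrum}. If $\Pi$ is generic, we find $\cP^\sharp(f,f)=1$ and $b=0$.

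Otherwise put $p=p(\chi)=b/2$. Then $2p-1=d\ge p(p+1)/2$, so $p$ is $1$ or $2$. Write $\Delta_VL(s,\Pi,\chi)\sim C/s$ as $s\to0$. Near $x=w=0$,
\[
\Delta_VL(0,\Pi_z,\chi|\cdot|^w)=(C+o(1))\frac{(2x)^{2p-1}}{(x+w)^p(x-w)^p}.
\]
The dual measure is $(\log q/2\pi i)\dd w$, so
\[
b_\chi(f,f)=-C\log q\cdot\Res_{w=x}\frac{(2x)^{2p-1}}{(x+w)^p(x-w)^p}=2^{p-1}C\log q .
\]
Finally $\int_T\Delta(h)^s\dd h\sim2/(s\log q)$. Hence $\cP(s;f,f)\sim2^pC/s$.
\end{proof}

This completes the proof of Theorem~A.

\section{Larger Bessel Subgroups}

Let $k$ be $p$-adic with $p$ odd. Let $V_j$ have an orthogonal basis $v_1,\dots,v_j$ with $(v_i,v_i)=(-1)^{i-1}$. Put $G_j=\SO(V_j)$, and let $K_j$ be the stabilizer of the lattice $\Lambda_j$ spanned by this basis. The group $G_j$ is split. On the double coset $K_j\varpi^\lambda K_j$, Qiu's height function is
\[
\Delta(h)=q^{-\sum_i|\lambda_i|}=[\Lambda_j+h\Lambda_j:\Lambda_j]^{-1}.
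\]
So the height of $G_{j+1}$ restricts to that of $G_j$.

We first work in corank zero. Call a pair $(\pi_{j+1},\pi_j)$ of irreducible unramified unitary representations of $G_{j+1},G_j$ of Arthur type \emph{exceptional} if
\begin{itemize}
\item[(a)] $\Hom_{G_j}(\pi_{j+1}\otimes\pi_j,\bc)=0$;
\item[(b)] $\ord_{s=0}L(s,\pi_{j+1},\pi_j)=0$;
\item[(c)] for some $w'\in\pi_{j+1}$ and $w\in\pi_j$, the integral $\int_{G_j}(hw',w')(hw,w)\Delta(h)^s\dd h$ is a rational function of $q^{-s}$ that is finite and nonzero at $s=0$.
\end{itemize}
Write $\nu\rtimes\pi$ for the representation induced from $\nu\boxtimes\pi$ on the stabilizer of an isotropic line. For $j\geq 3$ the group $G_{j+1}$ has two orbits on the isotropic lines of $V_{j+2}$. The open one has stabilizer $G_j$, and the closed one consists of the lines in $V_{j+1}$. For a representation $\pi$ of $G_j$ this gives
\begin{equation}\label{mackey}
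0\to\ind_{G_j}^{G_{j+1}}\pi\to(\nu\rtimes\pi)|_{G_{j+1}}\to\nu|\cdot|^{1/2}\rtimes(\pi|_{G_{j-1}})\to0 .
\end{equation}

\subsection{The pair $\SO_5\times\SO_4$}
Let $\mu$ be the unramified quadratic character. Let $\pi_5$ have Satake parameter $(q^{1/2},-q^{1/2})$. It is unitary \cite[Table~A.2, type Vd]{RS}, and its Arthur parameter is the product of $1\oplus\mu$ with the standard representation of the Arthur $\mathrm{SL}_2$. Let $\pi_4$ be the tempered representation with Satake parameter $(t,1)$, where $|t|=1$ and $t\ne\pm1$.

\begin{proposition}\label{seed}
The pair $(\pi_5,\pi_4)$ is exceptional.
\end{proposition}
\begin{proof}
(a) Identify $G_4$ with $\{(g_1,g_2)\in\GL_2^2:\det g_1=\det g_2\}/k^\times$, so that $G_3$ is the diagonal $\mathrm{PGL}_2$. Then $\pi_4$ is the restriction of $\tau\boxtimes\tau^\vee$, where $\tau$ is the unramified representation of $\GL_2$ with parameter $(t,1)$. The representation $\pi_5$ is a quotient of $|\cdot|^{1/2}\rtimes(\mu\circ\det)$. Apply \eqref{mackey}. The last term is a principal series with nonunitary Satake parameter, so it has no map to $\pi_4^\vee$. The first term contributes $\Hom_{\mathrm{PGL}_2}(\tau\otimes\tau^\vee\otimes\mu,\bc)$, which is zero because $t\ne-1$.

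(b) The parameter of $\pi_4$ contains the trivial character twice and does not contain $\mu$. So the numerator of $L(s,\pi_5,\pi_4)$ has a double pole at $s=0$. So does the denominator, since $\Sym^2(1\oplus\mu)=1\oplus1\oplus\mu$.

(c) Take spherical unit vectors and use Macdonald's formula \cite{Ma}. For $\pi_5$, the $c$-function vanishes at every Weyl conjugate of the parameter that has an entry $\pm q^{-1/2}$. The two remaining terms have equal coefficients. So at $\varpi^\lambda$, $\lambda_1\ge|\lambda_2|$, the spherical function is
\[
\tfrac12q^{-\lambda_1}\big((-1)^{\lambda_1}+(-1)^{\lambda_2}\big).
\]
It vanishes unless $\lambda=(l+l',l-l')$ with integers $l,l'\ge0$, and then it is $(-q)^{-l-l'}$.

For such $\lambda$ we have $\Delta=q^{-2\max(l,l')}$. The double coset in $G_4$ has volume $v(l)v(l')$, where $v(0)=1$ and $v(l)=q^{2l}(1+q^{-1})$ for $l>0$. The spherical function of $\pi_4$ is $\Omega(l)\Omega(l')$, where
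\[
\Omega(l)=\frac{q^{-l}}{1+q^{-1}}\big(c(t)t^l+c(t^{-1})t^{-l}\big),\qquad c(t)=\frac{t-q^{-1}}{t-1}.
\]
Put $S_j=\sum_{l=0}^jv(l)(-q)^{-l}\Omega(l)$ and $S_{-1}=0$. Summing the geometric series and using $tc(t)+c(t^{-1})=t+1$, we find
\[
S_j=C(-t)^j+\bar C(-t)^{-j},\qquad C=\frac{t(t-q^{-1})}{t^2-1}\ne0 .
\]
The integral is therefore
\[
\sum_{j\ge0}(S_j^2-S_{j-1}^2)q^{-2js}=2|C|^2+(1-q^{-2s})\Big(\frac{C^2}{1-t^2q^{-2s}}+\frac{\bar C^2}{1-t^{-2}q^{-2s}}\Big).
\]
At $s=0$ it equals $2|C|^2$.
\end{proof}

\subsection{Raising the rank}
Below, $\nu$ is an unramified unitary character outside a finite set.

\begin{lemma}\label{raise}
If $(\pi_{j+1},\pi_j)$ is exceptional, then so is $(\nu\rtimes\pi_j,\pi_{j+1})$.
\end{lemma}
\begin{proof}
The representation $\nu\rtimes\pi_j$ is irreducible, unramified and unitary. Its parameter arises from that of $\pi_j$ by adding $\nu\oplus\nu^{-1}$. The new $L$-factors are finite at $s=0$, which gives (b).

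The last term of \eqref{mackey} has no map to $\pi_{j+1}^\vee$. This follows from the second adjointness, because only finitely many characters of $\GL_1$ occur in a Jacquet module of $\pi_{j+1}^\vee$. The first term contributes $\Hom_{G_j}(\pi_{j+1}\otimes\pi_j,\bc)=0$. This gives (a).

Let $w',w$ be as in (c). Choose a compact open subgroup $K\subset K_{j+1}$ that fixes $w'$ and such that $K\cap G_j$ fixes $w$. Let $f\in\ind_{G_j}^{G_{j+1}}\pi_j$ be supported on $G_jK$, with $f(hg)=hw$ for $h\in G_j$ and $g\in K$. The inner product of $\nu\rtimes\pi_j$ is the integral over the open orbit, and $(gw',w')\Delta(g)^s$ is bi-invariant under $K$. Hence
\[
\int_{G_{j+1}}(gf,f)(gw',w')\Delta(g)^s\dd g=c\int_{G_j}(hw,w)(hw',w')\Delta(h)^s\dd h
\]
with $c>0$ independent of $s$.
\end{proof}

\subsection{The conclusion}

\begin{proof}[Proof of Theorem B]
Put $j=m-3\ge4$. By Proposition~\ref{seed} and Lemma~\ref{raise} there is an exceptional pair $(\pi_{j+1},\pi_j)$. Take $V=V_m$, $V_0=V_j$ and $v_0=v_{j+1}$, so that $U\cong V_{j+1}$. Put
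\[
\Pi=\Ind_{P^-}^G(\nu\boxtimes\pi_{j+1}),\qquad\Pi'=\pi_j .
\]
As in Lemma~\ref{raise}, $\Pi$ is irreducible, unramified, unitary and of Arthur type, and $\ord_{s=0}L(s,\Pi,\Pi')=0$.

The twisted Jacquet module of $\Pi$ for $(U,\psi_U^{-1})$ is filtered by the three $P^+$-orbits on the isotropic lines of $V$. The open orbit contributes $\pi_{j+1}|_{G_j}$. The line $ke_1$ contributes nothing, since $U$ acts trivially on its fibre. The remaining lines lie over the isotropic lines $kx$ of $V_{j+1}$. The subgroup $kx\subset U$ acts trivially on the sections over $kx$, so only the lines $kx\subset V_j$ contribute. This piece is therefore induced from the stabilizer of an isotropic line in $G_j$, with $\GL_1$ acting by $\nu^{\pm1}$ times a fixed power of $|\cdot|$. By the second adjointness it has no map to $\pi_j^\vee$. Together with (a), this shows that $\Hom_R(\Pi\otimes(\psi_U\boxtimes\Pi'),\bc)=0$.

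Finally let $f\in\Pi$ be supported in $P^-U$, with $f(u)=\alpha(u)w'$, where $\alpha\in C_c^\infty(U)$ and $\int_U\alpha\psi_U=1$. The inner product of $\Pi$ is the integral over $U$. For $h\in G_j$ the $U$-integral converges absolutely, and
\[
\int_U(\Pi(uh)f,f)\psi_U(u)\dd u=(hw',w').
\]
So $\cP(s;f,f,w,w)$ is the integral in (c), which is finite and nonzero at $s=0$.
\end{proof}

\end{document}
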